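\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage,microtype}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\DeclareMathOperator{\Hur}{Hur}
\DeclareMathOperator{\supp}{supp}

\title{Optimal homological stability: a short proof by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Ma recently showed that if the homology of a Hurwitz space is stable in a finite staircase of degrees, then it is stable below an explicit line, whose slope can be made nearly optimal by enlarging the staircase. We give a short proof of this theorem, with the same bounds, in its general form for braided vector spaces, iterated quotients, higher order stability and a chosen direction. One short exact sequence of modules replaces the homotopy-coherent Koszul complexes and combinatorial filtrations of the original proof. We also remove the hypothesis that homological stability is known in advance.
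\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Since the work of Ellenberg--Venkatesh--Westerland \cite{EVW16}, homological stability for Hurwitz spaces has been a basic tool for counting extensions of $\mathbb F_q(t)$. Their stability theorem was recast in terms of modules over an algebra of chains by Randal-Williams \cite{RW19}. Landesman--Levy \cite{LL24,LL25a,LL25b} then treated all finite racks and computed the stable homology.

The stable homology gives the main term of such a count, while the slope of the stability line bounds the error. Ma \cite{Ma26b} proved that a finite amount of homology already certifies a slope, and that the slopes certified in this way approach the true one. This followed analogous theorems on homological vanishing due to Ellenberg--Shusterman \cite{ES26} and to Ma \cite{Ma26a}. The purpose of this paper is to give a simpler proof of the stability theorem. As far as we know, the only earlier proof is the one in \cite{Ma26b}.

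Here is the idea. Let $A$ be the algebra of chains and let $Q$ be the (iterated) fiber of the stabilization maps, so that the homology of $Q$ measures the failure of stability. Ma proves a vanishing range for $Q\otimes_AQ$ and then removes one of the two factors, and we take this outline from him. Most of his work goes into the first step. He builds chain models for iterated quotients that record all higher homotopies \cite[Section 4]{Ma26b}, filters them by a statistic on lattice paths, identifies the graded pieces, and handles small degrees separately \cite[Section 5]{Ma26b}. We replace all of this by the sequence
\[
0\longrightarrow Q_{>N}\longrightarrow Q\longrightarrow Q_{\le N}\longrightarrow 0
\]
which cuts $Q$ at the last degree $N$ where its homology is known. The hypothesis concerns the quotient, the conclusion depends only on the submodule, and a connecting homomorphism carries one to the other. Any module can be cut in this way, so no explicit model of $Q$ is needed. For the second step, Ma assumes that $A$ is homologically stable \cite[Lemma 3.10]{Ma26b}. We use instead that the stabilization elements act nilpotently on the homology of $Q$, which is always true.

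The tools are standard. The truncation is modeled on the fact that high truncations of graded modules have linear resolutions, due to Eisenbud--Goto \cite{EG84} for polynomial rings and extended to classes of Koszul algebras in \cite{AE92,Jor04}. Estimates like Lemmas \ref{lem: support} and \ref{lem: diagonal} are used for Hurwitz spaces in \cite{RW19,LL25a,Wen26}, and the nilpotence of an element on its own cofiber is used in \cite{LL25a} and \cite[Section 2.3]{Wen26}. We prove these facts below in the form that we need.

\subsection{Main homological theorem}
We begin with the case of one stabilization map, and give the general statement in Section \ref{sec: general}. For a finite rack $c$, let $\Hur^c_n$ be the cover of the configuration space of $n$ points in the plane defined by the action of the braid group $B_n$ on $c^n$. Placing configurations side by side makes $H_*(\Hur^c,\Q)=\bigoplus_nH_*(\Hur^c_n,\Q)$ a ring. Let $U\in H_0(\Hur^c_a,\Q)$, with $a>0$, be central in this ring. Then left and right multiplication define the same map
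\begin{equation}\label{eqn: stab}
U\colon H_i(\Hur^c_n,\Q)\longrightarrow H_i(\Hur^c_{n+a},\Q).
\end{equation}
In \cite{Ma26b}, $U$ is a linear combination of central components, and the agreement of the two multiplications is part of the setup (it is taken from \cite[Lemma 4.3.1]{LL24}). We need no other property of $U$.

\begin{definition}
Let $0\le I<N$ be integers. The homology \textit{stabilizes in an $(N,I)$ staircase} if, whenever $n\le N$, the map \eqref{eqn: stab} is bijective for $i\le I-N+n$ and surjective for $i=I-N+n+1$.
\end{definition}

\begin{theorem}[{cf.\ \cite[Theorem 1.2]{Ma26b}}]\label{thm: main}
Suppose that $H_*(\Hur^c,\Q)$ stabilizes in an $(N,I)$ staircase. For $n\ge N$, write $n+1=q(N+1)+r$ with $0\le r\le N$, and put
\[
g(n)=(I+1)q+\max(I-N+r,\,0)-1.
\]
Then \eqref{eqn: stab} is bijective for $i\le g(n)$ and surjective for $i=g(n)+1$. In particular, homological stability holds with slope $\frac{I+1}{N+1}$.
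\end{theorem}

For example, for the transpositions in $S_3$ and a suitable $U$, Ma verifies a $(4,0)$ staircase by hand and a $(28,8)$ staircase by computer, which give slopes $1/5$ and $9/29$. We refer to \cite{Ma26b} for the optimality corollaries, the arithmetic applications, and a separate variant for Frobenius weights, which we do not revisit.

\section{Preliminaries}
\subsection{Cobar-complexes and Hurwitz spaces}
Let $\kk$ be any field and let $V$ be a braided vector space over $\kk$. Thus $V$ is finite-dimensional and $V\otimes V$ has an automorphism satisfying the braid relation, so that $B_\ell$ acts on $V^{\otimes\ell}$. The \textit{cobar-complex} $A=A_V$ is a differential graded algebra which, as an algebra, is free on
\[
W=\bigoplus_{\ell\ge1}W_\ell,\qquad W_\ell=V^{\otimes\ell}\text{ placed in homological degree }\ell-1.
\]
Its differential maps $W_\ell$ to $\bigoplus_{0<t<\ell}W_t\otimes W_{\ell-t}$ by signed sums of unshuffles; the formula will play no role. We grade $A$ by \textit{length}, giving $W_\ell$ length $\ell$. We write $\bar A$ for the ideal of positive length and regard $\kk=A/\bar A$ as a bimodule.

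The length $\ell$ part of $A$ computes $H_*(B_\ell,V^{\otimes\ell})$ \cite{ETW17}. It is the cellular chain complex, with these coefficients, of the Salvetti complex of $B_\ell$ \cite{Sal94}, whose cells are indexed by the ordered partitions of $\ell$. The inclusion $B_t\times B_{\ell-t}\subseteq B_\ell$ concatenates partitions, so the product of $A$ induces the usual product on homology. In particular, for $V=\Q c$ with braiding $x\otimes y\mapsto y\otimes x^y$, there is an isomorphism of bigraded rings
\begin{equation}\label{eqn: hurwitz}
H_*(A)\cong H_*(\Hur^c,\Q).
\end{equation}
We use this only to translate Theorem \ref{thm: main} into algebra.

To allow for stability in a chosen direction, fix a decomposition $V=V_1\oplus V_2$ such that the braiding maps each $V_\alpha\otimes V_\beta$ to $V_\beta\otimes V_\alpha$. Counting the tensor factors from $V_1$ and $V_2$ gives $A$ a bigrading $(n_1,n_2)$, where $n_1+n_2$ is the length. We call $n=n_1$ the \textit{algebraic degree}. In the non-directional case $V_2=0$, it equals the length.

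\subsection{Modules and their supports}
By a module we mean a differential graded $A$-module with a compatible bigrading $(n_1,n_2)\in\Z^2$ whose length is bounded below. All tensor products over $A$ are derived. Concretely, $M\otimes_AX$ denotes the bar complex $\bigoplus_{t\ge0}M\otimes\bar A[1]^{\otimes t}\otimes X$, which is exact in each variable. We write $M_n$ for the part of $M$ in algebraic degree $n$.

\begin{definition}
The \textit{support} of a graded complex $M$ is
\[
\supp M=\{(n,i)\in\Z^2\mid H_i(M_n)\ne0\}.
\]
A right module $M$ \textit{has nonpositive cells} if $M\otimes_A\kk$ is supported in $n\le0$. For a left module $X$ we ask the same of $\kk\otimes_AX$.
\end{definition}

\begin{lemma}\label{lem: support}
For a right module $M$ and a left module $X$, we have
\begin{align}
\supp(M\otimes_AX)&\subseteq\supp M+\supp(\kk\otimes_AX),\label{eqn: support left}\\
\supp(M\otimes_AX)&\subseteq\supp(M\otimes_A\kk)+\supp X.\label{eqn: support right}
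\end{align}
\end{lemma}
\begin{proof}
Filter $M$ by its submodules of length $\ge t$. The associated graded module is the complex $M$ with $\bar A$ acting by zero. Hence $M\otimes_AX$ has a filtration, finite in each length, with associated graded complex $M\otimes_\kk(\kk\otimes_AX)$. The K\"unneth formula gives \eqref{eqn: support left}. Filtering $X$ instead gives \eqref{eqn: support right}.
\end{proof}

The next lemma is the only place where we use that $A$ is free.

\begin{lemma}\label{lem: diagonal}
Every $(n,i)\in\supp(\kk\otimes_A\kk)$ satisfies $i\ge n$.
\end{lemma}
\begin{proof}
Filter the right module $\bar A=W\otimes A$ by the length of the first factor. The graded pieces are the free modules $W_\ell\otimes A$, so $\supp(\bar A\otimes_A\kk)\subseteq\supp W$. This lies in $i\ge n-1$, because $W_\ell$ has $i=\ell-1$ and $n\le\ell$. Now apply $-\otimes_A\kk$ to $0\to\bar A\to A\to\kk\to0$ and use the long exact sequence.
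\end{proof}

\section{Statement of the generalized homological theorem}\label{sec: general}
We now recall the general setting of \cite[Section 3]{Ma26b} and state the theorem there. We then prove the one lemma about stability elements that is needed.

\subsection{Setup and definitions}
A homogeneous class $U\in H_d(A)$ is \textit{$\E_2$-central} if it comes with a homogeneous map $A[d]\to A$ in the derived category of bimodules that sends $1$ to $U$. The cofiber of this map is denoted $A/U$. (Ma uses the $\infty$-category of bimodules, whose homotopy category is this derived category \cite[Theorem 4.3.3.17]{HA}.)

Fix $\E_2$-central classes $U_1,\ldots,U_k$, where $U_j$ has algebraic degree $a_j>0$ and homological degree $d_j\ge0$. Put $u_j=(a_j,d_j)$ and $s_0=\max_jd_j/a_j$. The \textit{iterated quotient} is
\[
A/(U_1,\ldots,U_k)=A/U_1\otimes_A\cdots\otimes_AA/U_k.
\]
The indices are simpler with fibers than with cofibers. Let $Q_j$ be the shift of $A/U_j$ that sits in a triangle of bimodules
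\begin{equation}\label{eqn: triangle}
Q_j\longrightarrow A\xrightarrow{\ U_j\ }A
\end{equation}
whose first map preserves all degrees, and let $Q=Q_1\otimes_A\cdots\otimes_AQ_k$. Then
\[
H_i(Q_n)=H_{i+k+d_1+\cdots+d_k}\big((A/(U_1,\ldots,U_k))_{n+a_1+\cdots+a_k}\big),
\]
so the definitions of \cite[Section 3.1]{Ma26b} read as follows.

\begin{definition}
Let $0\le I<N$ be integers. With respect to $U_1,\ldots,U_k$, the algebra $A$
\begin{enumerate}[(a)]
\item is \textit{homologically stable with slope $s$}, where $s_0<s\le1$, if there is a constant $t$ such that $H_i(Q_n)=0$ whenever $i<sn+t$;
\item \textit{stabilizes in an $(N,I)$ staircase} if $H_i(Q_n)=0$ whenever $i\le I-N+n$ and $n\le N$;
\item \textit{stabilizes strongly in an $(N,I)$ staircase} if $H_i(Q_n)=0$ whenever $i\le I-N+n$ and $i\le I+s_0(n-N)$.
\end{enumerate}
\end{definition}
Note that (c) implies (b) when $s_0\le1$.

\subsection{Generalized theorem statement}
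\begin{theorem}[{cf.\ \cite[Theorem 3.7]{Ma26b}}]\label{thm: general}
Let $\frac{I+1}{N+1}>s_0$. Suppose that $A$ stabilizes strongly in an $(N,I)$ staircase, or that $s_0=0$ and $A$ stabilizes in an $(N,I)$ staircase. For $n\ge N$, write $n+1=q(N+1)+r$ with $0\le r\le N$. Then $H_i(Q_n)=0$ for
\begin{equation}\label{eqn: bound}
i\le(I+1)q+\max(I-N+r,\,s_0r)-1.
\end{equation}
In particular, $A$ is homologically stable with slope $\frac{I+1}{N+1}$.
\end{theorem}

The maximum in \eqref{eqn: bound} equals $s_0r+\max(I-N+(1-s_0)r,\,0)$, so this is exactly Ma's range. His statement assumes in addition that $A$ is homologically stable and that $\kk$ has characteristic zero. The case $s_0=0$ also contains his comparison of the two kinds of staircase \cite[Theorems 3.5 and 3.6]{Ma26b}.

\subsection{A lemma on stability elements}
\begin{lemma}\label{lem: elements}
The bimodule $Q$ has nonpositive cells on both sides. Moreover, for each $p\in\supp Q$ there is some $u\in\sum_j\Z_{\ge0}u_j$ such that $p+u\in\supp(Q\otimes_AQ)$.
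\end{lemma}
\begin{proof}
Tensoring \eqref{eqn: triangle} with a left module $X$ gives an exact sequence
\begin{equation}\label{eqn: LES}
H_*(X)\xrightarrow{U_j}H_*(X)\xrightarrow{\ \partial\ }H_*(Q_j\otimes_AX)\xrightarrow{\ \pi\ }H_*(X)\xrightarrow{U_j}H_*(X).
\end{equation}
Up to sign, all the maps are left $H_*(A)$-linear and the outer ones are left multiplication by $U_j$. The map $\pi$ preserves degrees, and $\partial$ lowers the algebraic degree by $a_j$. So if $X$ is supported in $n\le0$, then so is $Q_j\otimes_AX$. Starting from $X=\kk$, we find that $Q\otimes_A\kk$ is supported in $n\le0$. The argument for $\kk\otimes_AQ$ is symmetric.

By \eqref{eqn: LES}, $H_*(Q_j\otimes_AX)$ is an extension of the kernel of $U_j$ on $H_*(X)$ by its cokernel. Thus it is killed by $U_j^2$, and any homogeneous class that acts nilpotently on $H_*(X)$ also acts nilpotently on it. It follows that all of $U_1,\ldots,U_k$ act nilpotently on the homology of $Q$, and then on that of each
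\[
X_j=Q_{j+1}\otimes_A\cdots\otimes_AQ_k\otimes_AQ,\qquad 0\le j\le k.
\]
If $j\ge1$ and $x\in H_*(X_j)$ is nonzero and homogeneous, the last nonzero term of $x,U_jx,U_j^2x,\ldots$ lifts along $\pi$ to a nonzero class in $H_*(X_{j-1})$. Doing this for $j=k,\ldots,1$ takes us from $X_k=Q$ to $X_0=Q\otimes_AQ$.
\end{proof}

\section{Truncations of modules}
\subsection{The truncation estimate}
The following proposition is the main step. It says that tensoring with a module that vanishes in a staircase moves homology up and to the right.

\begin{proposition}\label{prop: truncation}
Let $M$ be a right module and $X$ a left module, both with nonpositive cells. Let $N\ge0$ and $I$ be integers such that $H_i(M_n)=0$ whenever $i\le I-N+n$ and $n\le N$. Then every $(n,i)\in\supp(M\otimes_AX)$ with $n>N$ lies in $(m,h)+\supp X$ for some integers
\[
m\ge N+1,\qquad h\ge I-N+m.
\]
\end{proposition}
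\begin{proof}
The part of $M$ in algebraic degrees $>N$ is a submodule, so we have an exact sequence
\[
0\longrightarrow M_{>N}\longrightarrow M\longrightarrow M_{\le N}\longrightarrow0.
\]
First tensor it with $X$. By \eqref{eqn: support left}, $M_{\le N}\otimes_AX$ is supported in algebraic degrees $\le N$, so $(n,i)$ lies in $\supp(M_{>N}\otimes_AX)$. By \eqref{eqn: support right}, it lies in $(m,h)+\supp X$ for some $(m,h)\in\supp(M_{>N}\otimes_A\kk)$. The complex $M_{>N}\otimes_A\kk$ is zero in algebraic degrees $\le N$, so $m\ge N+1$.

Next tensor the sequence with $\kk$. As $m>0$, the middle term is acyclic in algebraic degree $m$. The connecting homomorphism and \eqref{eqn: support left} therefore give
\[
(m,h+1)\in\supp(M_{\le N}\otimes_A\kk)\subseteq\supp M_{\le N}+\supp(\kk\otimes_A\kk).
\]
Homological degree minus algebraic degree is at least $I-N+1$ on the first summand, by hypothesis, and at least $0$ on the second, by Lemma \ref{lem: diagonal}. Hence $h+1-m\ge I-N+1$.
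\end{proof}

\subsection{Proof of the homological theorems}
\begin{proof}[Proof of Theorem \ref{thm: general}]
Write $M$ for $Q$ as a right module and $X$ for $Q$ as a left module. To prove \eqref{eqn: bound} we use only the staircase hypothesis and the following three facts, the last two of which are Lemma \ref{lem: elements}.
\begin{enumerate}[(i)]
\item $M$ and $X$ have the same support $S$.
\item $M$ and $X$ have nonpositive cells.
\item For each $p\in S$ there is some $u\in\sum_j\Z_{\ge0}u_j$ with $p+u\in\supp(M\otimes_AX)$.
\end{enumerate}
Consider the cone and its translates
\[
C=\{(x,y)\in\Z^2\mid y\le x,\ y\le s_0x\},\qquad \Sigma_q=\big(q(N+1)-1,\ q(I+1)-1\big)+C.
\]
The set $C$ is closed under addition. Since $0\le s_0<1$, it contains each $u_j$, as well as each $(x,y)$ with $y\le x\le0$. We show by induction that $S\cap\Sigma_q=\emptyset$ for all $q\ge1$.

For $q=1$, this is the definition of a strong staircase. If $s_0=0$ and only the usual staircase is given, we must also rule out points $(n,i)\in S$ with $n>N$ and $i\le I$. Take one with $n$ minimal. Apply Proposition \ref{prop: truncation} to $A\otimes_AX\simeq X$, with $(0,-1)$ in place of $(N,I)$. It gives a point $(n-m,i-h)\in S$ with $m\ge1$ and $h\ge m-1$. Then $i-h\le I$, so $n-m\le N$ by minimality. But $i-h\le I+1-m\le I-N+(n-m)$, which contradicts the usual staircase.

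Now assume that $S\cap\Sigma_q=\emptyset$, and suppose that $p=(n,i)\in S\cap\Sigma_{q+1}$. Then $i-n\le(q+1)(I-N)\le I-N$, so the staircase forces $n>N$. Choose $u$ as in (iii). The point $p+u$ still has algebraic degree $>N$, so Proposition \ref{prop: truncation} gives $(m,h)$ with $I+1-h\le N+1-m\le0$ such that $S$ contains
\[
p+u-(m,h)=\underbrace{p-(N+1,I+1)}_{\in\,\Sigma_q}+\underbrace{u}_{\in\,C}+\underbrace{(N+1-m,\ I+1-h)}_{\in\,C}.
\]
This point lies in $\Sigma_q$, a contradiction. The induction is complete.

Finally, let $n\ge N$ and $n+1=q(N+1)+r$ with $0\le r\le N$, so that $q\ge1$. The point $(n,i)$ lies in $\Sigma_q$ when $i\le(I+1)q+s_0r-1$, and in $\Sigma_{q+1}$ when $i\le(I+1)q+(I-N+r)-1$. This proves \eqref{eqn: bound}. The right side of \eqref{eqn: bound} differs from $\frac{I+1}{N+1}n$ by a bounded amount. Also $H_*(Q_n)=0$ for $n<-\sum_ja_j$, and the staircase covers the finitely many remaining $n<N$. This gives the slope.
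\end{proof}

When $U$ is $\E_2$-central, Theorem \ref{thm: main} is the case $k=1$, $d_1=0$ of Theorem \ref{thm: general}. With a single element, however, we can check (i)--(iii) directly and avoid bimodules.

\begin{proof}[Proof of Theorem \ref{thm: main}]
Take $V=V_1=\Q c$, and let $z\in A$ be a homogeneous cycle representing $U$ under \eqref{eqn: hurwitz}. Let the right module $M$ be the fiber of $x\mapsto zx$ on $A$, and let the left module $X$ be the fiber of $x\mapsto xz$, both graded as in \eqref{eqn: triangle}. Both maps induce \eqref{eqn: stab}. So for either module, $(n,i)$ lies outside the support exactly when \eqref{eqn: stab} is injective at $(n,i)$ and surjective at $(n,i+1)$. This gives (i). It also shows that the common support $S$ has no point with $i\le I-N+n$ and $n\le N$; for $n<0$ this is automatic, since then $i\le-2$.

Both $M\otimes_A\kk$ and $\kk\otimes_AX$ are supported at $(0,0)$ and $(-a,-1)$, which gives (ii). The left $H_*(A)$-module $H_*(X)$ is an extension of the kernel of \eqref{eqn: stab} by its cokernel, so it is killed by $U^2$. Moreover, $M\otimes_AX$ is the fiber of left multiplication by $z$ on $X$. Hence, for a nonzero homogeneous $x\in H_*(X)$, the last nonzero class among $x$ and $Ux$ lifts to $H_*(M\otimes_AX)$. This gives (iii) with $k=1$ and $u_1=(a,0)$.

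The previous proof, with $s_0=0$, now shows that $S$ has no point with $n\ge N$ and $i\le g(n)$. By the description of $S$ above, this is the theorem.
\end{proof}

\end{document}
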